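\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bi}{\mathbf{i}}

\begin{document}
\title{Tilings defined by arbitrary Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a Coxeter group, generated by orthogonal affine reflections of a quadratic space of any signature, and let $C$ be its open chamber. The union of the sets $(\id-w)(C)$ was found by Waldspurger for finite groups, by Meinrenken for affine Weyl groups, and by Bibikov and Zhgoon for cocompact hyperbolic groups. We determine it for all $W$, and make the answer explicit for hyperbolic groups with cusps. We also prove that every lower Bruhat interval defines a finite tiling of a convex polyhedron. For a linear action and an interval containing all generators, this polyhedron is the entire cone spanned by the positive roots.
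\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a finite-dimensional real vector space with a non-degenerate symmetric bilinear form $\la\cdot,\cdot\ra$ of any signature, and put $q(x)=\la x,x\ra$. Consider affine functions $a_i(x)=\la\alpha_i,x\ra+k_i$, $i=1,\ldots,l$, with $q(\alpha_i)=2$ and
\[ \la\alpha_i,\alpha_j\ra\in\{-2\cos(\pi/m)\mid m=2,3,\ldots\}\cup(-\infty,-2]\qquad(i\ne j),\]
and assume that the chamber $C=\{x\mid a_i(x)>0\text{ for all }i\}$ is non-empty. The reflections $s_i\colon x\mapsto x-a_i(x)\alpha_i$ generate a Coxeter group $W$. We speak of the \emph{linear case} if all $k_i=0$. Every Coxeter group of finite rank has a linear realization of this kind. An affine Weyl group, with $C$ its alcove, is a non-linear example. Put
\[ D_w=(\id-w)(C),\qquad \ol D=\sum_i\R_{\ge0}\,\alpha_i .\]

If the signature is $(n,1)$ with $n\ge2$, write $\{q\le0\}=L\cup(-L)$ with $L$ a closed convex cone. The linear groups with $C\subset L$ are the \emph{hyperbolic reflection groups of finite covolume}. A \emph{cusp vector} of such a group is a non-zero $z\in\ol C$ with $q(z)=0$. The group is cocompact if and only if it has no cusp vectors. The following results are from \cite{Wa}, \cite{Me} and \cite{BZ}, respectively.

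\begin{theorem}[Waldspurger, Meinrenken, Bibikov--Zhgoon]\label{th:known}
The sets $D_w$, $w\in W$, form a partition
\begin{enumerate}
\item[(a)] of $\ol D$, if $W$ is a finite Euclidean reflection group;
\item[(b)] of $\ol D=V$, if $W$ is an affine Weyl group and $C$ its alcove;
\item[(c)] of $\{0\}\cup\{\xi\in\ol D\mid q(\xi)>0\}$, if $W$ is cocompact hyperbolic.
\end{enumerate}
\end{theorem}

Bibikov and Zhgoon obtain all three statements from Brouwer's fixed point theorem, which requires a compact fundamental domain. They also show that (c) is false when there is a cusp. Our first result holds with no assumption on $W$. Define
\begin{equation}\label{eq:Dinf}
D_\infty=\{x-y\mid x,y\in V,\ \ q(x-z)<q(y-wz)\text{ for all }z\in C,\ w\in W\}.
\end{equation}

\begin{theorem}\label{th:main}
For every $W$, the sets $D_w$ together with $D_\infty$ form a partition of $\ol D$:
\[ \ol D=D_\infty\sqcup\bigsqcup_{w\in W}D_w .\]
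\end{theorem}

A pair $x,y$ as in \eqref{eq:Dinf} is an obstruction to solving $x-y=z-wz$, since this equation says $x-z=y-wz$. The point of the theorem is that inside $\ol D$ there is no other obstruction.

For a Euclidean reflection group, $D_\infty$ is empty. Indeed, write $y=wz_0$ with $z_0\in\ol C$. Letting $z\to z_0$ in \eqref{eq:Dinf} gives $x=z_0$, and then the inequality is not strict. Thus Theorem \ref{th:main} contains (a) and (b). In general \eqref{eq:Dinf} involves infinitely many inequalities. We solve them in the case left open by Bibikov and Zhgoon, obtaining (c) as a special case.

\begin{theorem}\label{th:cusp}
Let $W$ be a hyperbolic reflection group of finite covolume. Then the complement of $\bigcup_w D_w$ in $\ol D$ is
\[ D_\infty=(-L\setminus\{0\})\ \cup\ \{rz-wz\mid z\text{ a cusp vector},\ w\in W,\ 0<r<1\}.\]
\end{theorem}

So the set in (c) is covered except for countably many two-dimensional slits. The counterexamples in \cite[\S3]{BZ} are the vectors $rz-wz$ with $w$ a reflection. What is new is that everything outside the slits is covered.

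Our last result shows that the gap $D_\infty$ closes if $W$ is replaced by an interval in the Bruhat order $\le$. For a reflection $\sigma\in W$, that is, a conjugate of some $s_i$, let $V_\sigma^+$ be the open half-space which contains $C$ and is bounded by the mirror of $\sigma$. For $w\le v$ put
\[ C_w^v=\bigcap_{\sigma\colon w\sigma\le v}V_\sigma^+,\qquad D_w^v=(\id-w)(C_w^v).\]
Then $D_w^v\supset D_w$, with equality if $ws_i\le v$ for all $i$.

\begin{theorem}\label{th:bruhat}
For every $W$ and every $v\in W$, the sets $D_w^v$, $w\le v$, form a partition of a closed convex polyhedron $P_v$. In the linear case,
\[ \bigsqcup_{w\le v}D_w^v=\sum_{i\colon s_i\le v}\R_{\ge0}\,\alpha_i .\]
\end{theorem}

Waldspurger's theorem is the case where $W$ is finite and $v$ is its longest element. Since the Bruhat order is directed, it follows that for any linear $W$, every finite family of the cones $D_w$ is part of a finite tiling of all of $\ol D$. For affine Weyl groups one obtains finite tilings interpolating between (a) and (b); see Remark \ref{rem:affine}.

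Disjointness will be proved by comparing distances, as in \cite{Wa,BZ}. For the covering statements we use convex duality in place of volumes or fixed points. In particular, Theorem \ref{th:bruhat} turns out to be an instance of strict complementarity in linear programming.

\section{Notation}\label{sec:not}

Consider first the linear case. We use the following standard facts; see \cite[\S1]{Dy} and \cite[Ch.~5]{Hu}. The $s_i$ are Coxeter generators of $W$. Each root $\beta=w\alpha_i$ is either positive (contained in $\ol D$) or the negative of a positive root. The reflections of $W$ are the maps $s_\beta\colon x\mapsto x-\la\beta,x\ra\beta$, and $s_i$ permutes the positive roots other than $\alpha_i$. No element $w\ne\id$ fixes a point of $C$. One has $w\le v$ if and only if $w$ is the product of a subword of a given reduced word for $v$.

The cones $\ol C$ and $\ol D$ are dual to each other. Write $y\preceq x$ if $x-y\in\ol D$, and $y\prec x$ if in addition $y\ne x$. For $\rho\in C$, the functional $\la\rho,\cdot\ra$ dominates a norm on $\ol D$. Hence $\preceq$ is a partial order, and an increasing sequence with an upper bound converges.

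For $J\subset\{1,\ldots,l\}$, the same facts apply to the data $\alpha_j$, $j\in J$. We denote the corresponding group, chamber and cone by $W_J$, $C_J$ and $\ol D_J$.

In the general case we use the \emph{linearization}
\[ \hat V=V\oplus\R e\oplus\R\delta,\]
where $e,\delta$ are isotropic, orthogonal to $V$, and satisfy $\la e,\delta\ra=1$. Put $\hat\alpha_i=\alpha_i+k_i\delta$, and $\hat x=x+e$ for $x\in V$. Then $\la\hat\alpha_i,\hat x\ra=a_i(x)$, so the $\hat\alpha_i$ are linear data whose chamber $\hat C$ contains $\hat x$ for all $x\in C$. Their group fixes $\delta$, and acts on $(e+V+\R\delta)/\R\delta\cong V$ as $W$. This action is faithful, because $q(\hat x+c\delta)=q(\hat x)$ forces $c=0$, and the vectors $\hat x$ and $\delta$ span $\hat V$. We identify the two groups. Thus
\[ w\hat x\in\widehat{wx}+\R\delta .\]

\section{The folding maps}

The \emph{fold} $p_i\colon V\to V$ is the continuous map
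\[ p_i(y)=y+\max(0,-a_i(y))\,\alpha_i .\]
It sends $y$ to whichever of $y,s_iy$ satisfies $a_i\ge0$. For a word $\bi=(i_1,\ldots,i_r)$ put $p_\bi=p_{i_r}\circ\cdots\circ p_{i_1}$.

\emph{In the rest of this section we are in the linear case.} The first lemma adapts the familiar lifting property of the Bruhat order. It is important that $y$ need not lie in the Tits cone.

\begin{lemma}\label{lem:max}
If $w$ is the product of a subword of $s_{i_1}\cdots s_{i_r}$, then $w^{-1}y\preceq p_\bi(y)$ for all $y\in V$.
\end{lemma}

\begin{proof}
Let $\trianglelefteq$ be the reflexive and transitive relation generated by $y\trianglelefteq s_\beta y$, for positive roots $\beta$ with $\la\beta,y\ra<0$. It implies $\preceq$, and we have $y\trianglelefteq p_i(y)$ and $s_iy\trianglelefteq p_i(y)$.

We claim that $y\trianglelefteq y'$ implies $p_i(y)\trianglelefteq p_i(y')$. It suffices to treat a generating relation $y'=s_\beta y$. If $\beta=\alpha_i$, then $p_i(y)=p_i(y')$. Otherwise $s_i\beta$ is positive and $\la s_i\beta,s_iy\ra<0$, so $s_iy\trianglelefteq s_iy'$. Hence both $y$ and $s_iy$ are $\trianglelefteq p_i(y')$, which proves the claim.

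Now let $z_0=y$ and $z_j\in\{z_{j-1},s_{i_j}z_{j-1}\}$, chosen so that $z_r=w^{-1}y$. Then $z_j\trianglelefteq p_{i_j}(z_{j-1})$, and induction using the claim gives $z_r\trianglelefteq p_\bi(y)$.
\end{proof}

As a consequence we recover a well-known property of the chamber.

\begin{lemma}\label{lem:dom}
Let $x\in\ol C$ and $w\in W$. Then $wx\preceq x$. If $wx\ne x$, then $\la x-wx,x\ra>0$.
\end{lemma}

\begin{proof}
All folds fix $x$, so the first claim follows from Lemma \ref{lem:max}. If $\bi$ is a word for $w$, we obtain $x\preceq p_\bi(wx)\preceq x$, so $p_\bi(wx)=x$. Suppose $wx\ne x$, and let $p_i$ be the last fold that moves the point. Then $\la\alpha_i,x\ra>0$ and $wx\preceq s_ix$. Hence $\la x-wx,x\ra\ge\la\alpha_i,x\ra^2>0$.
\end{proof}

Let $p_J$ denote the composition of the folds $p_j$, $j\in J$, in some fixed order.

\begin{lemma}\label{lem:limit}
Suppose $uy\preceq x$ for all $u\in W_J$. Then $z=\lim_{n\to\infty} p_J^n(y)$ exists, and
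\[ y\preceq z\preceq x,\qquad q(z)=q(y),\qquad z\in\ol C_J .\]
If $z\in\ol C$, then $wy\preceq z$ for all $w\in W$.
\end{lemma}

\begin{proof}
The sequence is increasing and lies in $W_Jy$. So it converges, with $y\preceq z\preceq x$ and $q(z)=q(y)$. By continuity $p_J(z)=z$. Since folds only move points upward, each $p_j$ with $j\in J$ fixes $z$, that is, $z\in\ol C_J$. Finally let $\bi$ be a word for $w^{-1}$. Lemma \ref{lem:max} gives $wy\preceq p_\bi(p_J^n(y))$ for all $n$. If $z\in\ol C$, the right hand side tends to $p_\bi(z)=z$.
\end{proof}

The next proposition is the key step. It takes over the role played in \cite{Wa,Me} by Waldspurger's lemma on finite stabilizers. The choice of a minimal face in its proof follows the idea of facial reduction \cite{BW}. We will use the following separation theorem \cite[Theorem 20.2]{Ro}: \emph{if a non-empty convex polyhedron $H$ does not meet the relative interior of a non-empty convex set $K$, then $H$ and $K$ are separated by a hyperplane not containing $K$.}

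Equip $V\oplus V$ with the non-degenerate form
\[ B\big((x,y),(x',y')\big)=\la x,x'\ra-\la y,y'\ra .\]
The \emph{polar} of a cone $H$ is the set of all $h$ with $B(h,\cdot)\le0$ on $H$.

\begin{proposition}\label{prop:alt}
Let $H\subset V\oplus V$ be a closed convex polyhedral cone containing its polar. Then the set
\[ R=\{(x,y)\in H\mid wy\preceq x\text{ for all }w\in W\}\]
contains a pair $(x,y)$ with $y\notin Wx$, or a pair $(x,wx)$ with $x\in C$ and $w\in W$.
\end{proposition}

\begin{proof}
Assume that $y\in Wx$ for all $(x,y)\in R$. For such a pair $s_ix\preceq x$ for all $i$, so $x\in\ol C$. The set $R$ is a convex cone containing $0$. Choose $(x,wx)\in R$ for which
\[ J=\{j\mid\la\alpha_j,x\ra=0\}\]
is minimal. Since $R$ is closed under addition,
\begin{equation}\label{eq:face}
\la\alpha_j,x_1\ra=0\quad\text{for all }j\in J\text{ and all }(x_1,y_1)\in R .
\end{equation}
If $J=\emptyset$ we are done. We suppose $J\ne\emptyset$ and derive a contradiction.

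Let $K$ be the convex cone generated by the pairs $(z,wuz)$ with $z\in\ol C_J$ and $u\in W_J$. By Lemma \ref{lem:dom} for $W_J$,
\[ B\big((z,wuz),(z',wu'z')\big)=\la z,\,z'-u^{-1}u'z'\ra\ge0 .\]
The value is positive for $z=z'\in C$, $u=\id$ and $u'=s_j$ with $j\in J$. So $B$ is non-negative on $K\times K$, and not identically zero there.

We claim that there is $h\in H$ such that $B(h,\cdot)$ is non-negative and not identically zero on $K$. Suppose first that $H$ contains a relative interior point $h$ of $K$. Choose $h'\in K$ with $B(\cdot,h')$ not identically zero on $K$. This functional is non-negative on $K$, hence positive at $h$, so $h$ is as required. If there is no such point, the separation theorem applies. The separating hyperplane contains $0\in H\cap K$. It is therefore given by a functional $B(h,\cdot)$ which is $\le0$ on $H$, and is $\ge0$ and not identically zero on $K$. Then $h$ lies in the polar of $H$, hence in $H$. This proves the claim.

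Write $h=(x',wb)$. Since
\begin{equation}\label{eq:Bh}
B\big(h,(z,wuz)\big)=\la x'-u^{-1}b,\,z\ra ,
\end{equation}
we have $x'-ub\in\ol D_J$ for all $u\in W_J$. By Lemma \ref{lem:limit}, $b_\infty=\lim p_J^n(b)$ exists, lies in $\ol C_J$, and satisfies $b_\infty\preceq x'$. As $\la\alpha_i,x\ra>0$ for $i\notin J$, there is $\eps>0$ with $x+\eps b_\infty\in\ol C$.

The point $x$ is fixed by $W_J$, so $p_J^n(x+\eps b)=x+\eps p_J^n(b)$. The last part of Lemma \ref{lem:limit}, applied to $x+\eps b$, gives
\[ u(x+\eps b)\preceq x+\eps b_\infty\preceq x+\eps x'\qquad\text{for all }u\in W.\]
Hence $(x,wx)+\eps h\in R$. By our assumption and \eqref{eq:face}, the point $x_1=x+\eps x'$ lies in $\ol C$, is orthogonal to $\ol D_J$, and has $x+\eps b$ in its $W$-orbit. But
\[ x_1-(x+\eps b)=\eps(x'-b)\in\ol D_J\]
is then orthogonal to $x_1$, so Lemma \ref{lem:dom} gives $b=x'$. Moreover $x'=(x_1-x)/\eps$ is fixed by $W_J$. By \eqref{eq:Bh}, $B(h,\cdot)$ vanishes on $K$, a contradiction.
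\end{proof}

\section{The union of the sets $D_w$}

We return to the general case, and apply the previous section to $\hat V$. We begin with the elementary half of Theorem \ref{th:main}.

\begin{lemma}\label{lem:easy}
The sets $D_w$, $w\in W$, and $D_\infty$ are pairwise disjoint subsets of $\ol D$.
\end{lemma}

\begin{proof}
Let $x,x'\in C$. Reducing $w\hat x\preceq\hat x$ modulo $\delta$ gives $x-wx\in\ol D$. For $w\ne w'$ we have $w^{-1}w'\hat x'\prec\hat x'$, and so
\[ q(wx-w'x')-q(x-x')=2\la\hat x,\ \hat x'-w^{-1}w'\hat x'\ra>0 .\]
Thus $x-wx\ne x'-w'x'$. We saw in the introduction that $D_\infty\cap D_w=\emptyset$. Finally, for $x,y$ as in \eqref{eq:Dinf}, the inequality with $w=\id$ shows that $\la x-y,\cdot\ra$ is bounded below on $C$. This functional is therefore non-negative on $\{z\mid\la\alpha_i,z\ra\ge0\text{ for all }i\}$, which means $x-y\in\ol D$.
\end{proof}

The following lemma deals with solutions at infinity.

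\begin{lemma}\label{lem:level}
Let $Y\in V\oplus\R\delta$ and $c\in\R$, and suppose $wY\preceq Y+c\delta$ for all $w\in W$. Then $c\ge0$, and $\la\hat\alpha_i,Y\ra\ge0$ for all $i$.
\end{lemma}

\begin{proof}
Pairing $c\delta\succeq0$ with $\hat x$, for $x\in C$, gives $c\ge0$. Suppose $\la\hat\alpha_j,Y\ra<0$. Lemma \ref{lem:limit}, with $J=\{1,\ldots,l\}$, gives a point $Z$ in the closure of $\hat C$ with $q(Z)=q(Y)$ and
\[ Y\prec s_jY\preceq Z\preceq Y+c\delta .\]
The first difference in this chain is a positive multiple of $\hat\alpha_j$. Write the other two as non-negative combinations of the $\hat\alpha_i$, and add all three. We obtain $c\delta=\sum_{i\in I}c_i\hat\alpha_i$ with all $c_i>0$, where $j\in I$ and $Z-Y$ lies in the span $E$ of the $\hat\alpha_i$, $i\in I$.

Since $\delta$ is orthogonal to all $\hat\alpha_i$, the matrix $(c_ic_{i'}\la\alpha_i,\alpha_{i'}\ra)_{i,i'\in I}$ has zero row sums. Hence for real $t_i$,
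\[ q\Big(\sum_{i\in I}t_ic_i\hat\alpha_i\Big)=-\sum_{i<i'}c_ic_{i'}\la\alpha_i,\alpha_{i'}\ra(t_i-t_{i'})^2\ge0 .\]
So $q$ is positive semi-definite on $E$. Next, $\sum c_i\la\hat\alpha_i,Z\ra=c\la\delta,Z\ra=0$ is a sum of non-negative terms, so $Z\perp E$. It follows that $q(Z-Y)=q(Y)-q(Z)=0$, and semi-definiteness gives $Z-Y\perp E$. Then $Y\perp E$, contrary to $\la\hat\alpha_j,Y\ra<0$.
\end{proof}

\begin{proposition}\label{prop:cover}
Every $\xi\in\ol D$ lies in $D_\infty$ or in some $D_w$.
\end{proposition}

\begin{proof}
Let $U\subset\hat V\oplus\hat V$ be the subspace of all pairs
\[ h=(X,Y)=(x+te+\lambda\delta,\ y+te+\mu\delta),\qquad x-y=t\xi,\]
where $x,y\in V$ and $t,\lambda,\mu\in\R$. Put $\eta=\frac12\la\xi,x+y\ra+\lambda-\mu$. Then $t,\eta$ are linearly independent functionals on $U$. The identity
\[ 2\la x,x'\ra-2\la y,y'\ra=\la x-y,x'+y'\ra+\la x+y,x'-y'\ra\]
gives
\begin{equation}\label{eq:teta}
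B(h,h')=t\eta'+t'\eta,\qquad h,h'\in U .
\end{equation}
Let $U_0\subset U$ be given by $t=\eta=0$, and let $n=\dim V$. Then $\dim U=n+3$ and $\dim U_0=n+1$, while the ambient space has dimension $2n+4$. By \eqref{eq:teta}, $U$ is therefore the $B$-orthogonal space of $U_0$. Define
\[ H=\{h\in U\mid t\ge0,\ \eta\le0\}.\]
An element of the polar of $H$ is orthogonal to $U_0$, so it lies in $U$, and then \eqref{eq:teta} shows that it lies in $H$.

Proposition \ref{prop:alt} now gives $(X,Y)\in H$ with $wY\preceq X$ for all $w$, such that one of the following holds:
\begin{enumerate}
\item[(i)] $Y\notin WX$;
\item[(ii)] $X\in\hat C$, and $Y=wX$ for some $w\in W$.
\end{enumerate}

Suppose $t=0$. Then $x=y$ and $X=Y+(\lambda-\mu)\delta$. By Lemma \ref{lem:level}, and since $\xi\in\ol D$, both $\lambda-\mu$ and $\la\xi,y\ra$ are non-negative. Their sum is $\eta\le0$, so both vanish. Thus $X=Y$ and we are in case (ii), so that $\la\alpha_i,y\ra>0$ for all $i$. Now $\la\xi,y\ra=0$ forces $\xi=0\in D_{\id}$.

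If $t>0$, rescale so that $t=1$ and $\xi=x-y$. In case (ii) we have $x\in C$ and $y=wx$, so $\xi\in D_w$. In case (i), let $z\in C$ and $w\in W$. Then
\begin{align*}
q(y-wz)-q(x-z)&=q(Y-w\hat z)-q(X-\hat z)\\
&=q(Y)-q(X)+2\la X-w^{-1}Y,\hat z\ra .
\end{align*}
Here $q(Y)-q(X)=-2\eta\ge0$ by \eqref{eq:teta}, and the last term is positive since $w^{-1}Y\prec X$. Hence $\xi\in D_\infty$.
\end{proof}

Lemma \ref{lem:easy} and Proposition \ref{prop:cover} together prove Theorem \ref{th:main}. In the linear case the description of $D_\infty$ simplifies.

\begin{lemma}\label{lem:linear}
In the linear case,
\[ D_\infty=\{x-y\mid q(x)\le q(y),\ \ wy\prec x\text{ for all }w\in W\}.\]
\end{lemma}

\begin{proof}
We have $q(y-wz)-q(x-z)=q(y)-q(x)+2\la x-w^{-1}y,z\ra$. This is positive on the open cone $C$ if and only if $q(x)\le q(y)$ and $w^{-1}y\preceq x$, and not both are equalities. If the second is an equality, so is the first.
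\end{proof}

\begin{remarks}
\begin{enumerate}
\item In the linear case, let $z\in\ol C$ and $0\ne\nu\in\ol D$, with $\la z,\nu\ra=0$ and $q(\nu)\le0$. Taking $x=z+\nu$ and $y=wz$ shows that
\[ (\id-w)(z)+\nu\in D_\infty\qquad\text{for all }w\in W.\]
If $\la\alpha_i,z\ra>0$ for some $i$, then $D_\infty$ contains $t\alpha_i+\nu$ for all $t>0$, and $q(t\alpha_i+\nu)>0$ for large $t$. So the formula in Theorem \ref{th:known}(c) fails whenever such $z,\nu$ exist.

\item The invariant form is needed even for disjointness. Take $s_ix=x-\alpha_i^\vee(x)\alpha_i$ in rank $3$, for the non-symmetrizable Cartan matrix with $\alpha_1^\vee(\alpha_2)=-2$ and all other off-diagonal entries $-1$. Let $x,x'\in C$ be the points where $(\alpha_1^\vee,\alpha_2^\vee,\alpha_3^\vee)$ equals $(3,1,2)$ and $(1,4,1)$, respectively. Then
\[ x-(s_1s_2s_3)^2x=52\alpha_1+23\alpha_2+14\alpha_3=x'-s_1s_2s_3s_1s_2\,x' .\]
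\end{enumerate}
\end{remarks}

\section{Proof of Theorem \ref{th:cusp}}

Non-zero vectors $x,y\in L$ satisfy $\la x,y\ra\le0$, with equality only if they are isotropic and proportional. Since $\ol C\subset L$, it follows that $-L\subset\ol D$, and hence $L\cap\ol D=\{0\}$. We use the description of $D_\infty$ in Lemma \ref{lem:linear}.

A non-zero $\xi\in-L$ lies in $D_\infty$: take $x=\xi$ and $y=0$. If $z$ is a cusp vector and $0<r<1$, take $x=rz$ and $y=wz$. Then $q(x)=q(y)=0$, and $uy\preceq z\prec rz$ for all $u\in W$, because $-z\in\ol D$. So $rz-wz\in D_\infty$.

Conversely, let $\xi=x-y$, where $q(x)\le q(y)$ and $wy\prec x$ for all $w$. Let $z\in\ol C$ be the limit given by Lemma \ref{lem:limit} for the full index set. Then
\[ y\preceq z\preceq x,\qquad q(x)\le q(y)=q(z)\le0 .\]
We have $y\preceq z\preceq0$ and $L\cap\ol D=\{0\}$, so $y\in L$. If $x\in-L$, then $\xi\in-L\setminus\{0\}$ and we are done. We may therefore assume $x\in L\setminus\{0\}$.

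The vector $\nu=x-z\in\ol D$ satisfies
\[ q(\nu)=q(x)-q(z)-2\la\nu,z\ra\le0,\]
so $-\nu\in L$. In particular $z=x+(-\nu)\ne0$. Both terms on the right of
\[ 0\le q(z)-q(x)=2\la x,-\nu\ra+q(\nu)\]
are non-positive, so they vanish. Hence either $x=z$, or $x$ and $-\nu$ are non-zero, isotropic and proportional. In the second case $z$ is a cusp vector and $x=rz$ with $0<r<1$.

It remains to prove that $y\in Wz$. This excludes $x=z$, and gives $\xi=rz-wz$. Let $J=\{j\mid\la\alpha_j,z\ra=0\}$. The points obtained from $y$ by the successive folds converge to $z$. So from some point $y'\in Wy$ of this sequence on, only the folds $p_j$ with $j\in J$ can act non-trivially. Hence $z-y'\in\ol D_J$ is orthogonal to $z$, and
\[ q(z-y')=q(y')-q(z)=0 .\]
An isotropic vector orthogonal to $z\in L\setminus\{0\}$ is a multiple of $z$. Thus $y'\in\R z$ is fixed by all $p_j$ with $j\in J$, and the sequence is constant from $y'$ on. So $z=y'\in Wy$. \qed

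\begin{remark}
Let $W=\operatorname{PGL}_2(\Z)$ act on the upper half plane, with the cusp of its fundamental triangle at $\infty$. The rays in $\ol D$ on which $q>0$ correspond, by $\xi\mapsto\xi^\perp$, to the geodesics that miss the open triangle. If $w(\infty)=a/b$ in lowest terms with $b>0$, the geodesic for $rz-wz$ is $|b\tau-a|^2=r$. So a geodesic missing the open triangle is the perpendicular bisector of $\tau$ and $w\tau$, for some $w\in W$ and some $\tau$ in the open triangle, if and only if it is not a semicircle with rational center $a/b$ and radius less than $1/b$.
\end{remark}

\section{Proof of Theorem \ref{th:bruhat}}

Fix a reduced word $v=s_{i_1}\cdots s_{i_r}$, and let $p=p_\bi$. For $y\in V$ put $y_0=y$ and $y_j=p_{i_j}(y_{j-1})$. Call $y$ \emph{generic} if $a_{i_j}(y_{j-1})\ne0$ for all $j$. The \emph{label} of a generic point is the product $w$, in increasing order of $j$, of those $s_{i_j}$ for which $a_{i_j}(y_{j-1})<0$. Thus $w\le v$ and $p(y)=w^{-1}y$.

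\begin{lemma}\label{lem:label}
For $w\le v$, the set of generic points with label $w$ is $w(C_w^v)$. Consequently
\[ D_w^v=\{p(y)-y\mid y\text{ is generic with label }w\}.\]
\end{lemma}

\begin{proof}
Passing from $y$ to $\hat y$, we may assume that we are in the linear case. Let $y$ be generic with label $w$. The same then holds for all $y'$ near $y$. If $\beta$ is a positive root with $ws_\beta\le v$, Lemma \ref{lem:max} gives $s_\beta w^{-1}y'\preceq w^{-1}y'$, that is, $\la\beta,w^{-1}y'\ra\ge0$. As this holds on a neighborhood of $y$, it is strict at $y$. So $w^{-1}y\in C_w^v$.

For the converse, pick $\rho\in C$. The point $w\rho$ is generic, since it lies on no mirror. Lemmas \ref{lem:max} and \ref{lem:dom} give $\rho\preceq p(w\rho)\preceq\rho$, so its label is $w$. Consider the subword defining this label, and let $u_j$ be the product of its letters in positions $\le j$. After $j$ folds, $w\rho$ has moved to $u_j^{-1}w\rho$. So the root
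\[ \beta_j=w^{-1}u_j\alpha_{i_j}\]
satisfies $\la\beta_j,\rho\ra>0$, and is positive. The element $ws_{\beta_j}=u_js_{i_j}(u_j^{-1}w)$ arises from the subword by inserting or deleting the letter in position $j$. Hence $ws_{\beta_j}\le v$.

Now let $x\in C_w^v$, and put $z_j=u_j^{-1}wx$. Then $\la\alpha_{i_j},z_j\ra=\la\beta_j,x\ra>0$. Also $z_j=s_{i_j}z_{j-1}$ if position $j$ belongs to the subword, and $z_j=z_{j-1}$ otherwise. Thus $z_j=p_{i_j}(z_{j-1})$, and $z_0=wx$ is generic with label $w$.
\end{proof}

\begin{lemma}\label{lem:disj}
The sets $D_w^v$, $w\le v$, are pairwise disjoint.
\end{lemma}

\begin{proof}
Let $y,y'$ be generic, and put $\theta_j=a_{i_j}(y_{j-1})\,a_{i_j}(y'_{j-1})\ne0$. The identity $q(s_ix-x')=q(x-x')+2a_i(x)a_i(x')$ gives
\[ q(y_j-y_j')=q(y_{j-1}-y_{j-1}')+2\min(0,\theta_j).\]
If $p(y)-y=p(y')-y'$, then $y_r-y_r'=y_0-y_0'$. So all $\theta_j$ are positive, and $y,y'$ have the same label.
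\end{proof}

To find the union we need a classical result of Tucker \cite{Tu}. Inequalities between vectors are meant componentwise.

\begin{proposition}[Tucker]\label{prop:tucker}
For every real skew-symmetric matrix $M$ there is a vector $\zeta\ge0$ such that $M\zeta\ge0$ and all components of $\zeta+M\zeta$ are positive.
\end{proposition}

Write $\gamma_j=\alpha_{i_j}$ and $\kappa_j=k_{i_j}$. For $(c,t,m)\in\R^r\times\R\times V$ put
\[ d_j(c,t,m)=\la\gamma_j,m\ra+t\kappa_j+\tfrac12\sum_{j'}\sgn(j-j')\la\gamma_j,\gamma_{j'}\ra\,c_{j'} .\]
To interpret these numbers, consider a path with steps $y_j=y_{j-1}+c_j\gamma_j$, and let $m=\frac12(y_0+y_r)$. Then
\[ y_{j-1}=m+\tfrac12\sum_{j'<j}c_{j'}\gamma_{j'}-\tfrac12\sum_{j'\ge j}c_{j'}\gamma_{j'},\]
and since $q(\gamma_j)=2$ we get
\begin{equation}\label{eq:dc}
a_{i_j}(y_{j-1})=d_j(c,1,m)-c_j .
\end{equation}
Define
\[ P_v=\Big\{\sum_jc_j\gamma_j\ \Big|\ c\ge0,\text{ and }d(c,1,m)\ge0\text{ for some }m\in V\Big\}.\]
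As a linear image of a closed convex polyhedron, this is a closed convex polyhedron. In the linear case, any $c$ satisfies $d(c,1,m)\ge0$ when $m$ is a large multiple of a point of $C$. So in that case $P_v$ is the cone spanned by the $\alpha_i$ with $s_i\le v$. In view of Lemma \ref{lem:disj}, Theorem \ref{th:bruhat} reduces to the following statement.

\begin{proposition}
The union of the sets $D_w^v$, $w\le v$, is $P_v$.
\end{proposition}

\begin{proof}
The folds of a point $y$ form a path with $c_j=\max(0,-a_{i_j}(y_{j-1}))$. By \eqref{eq:dc} we have $d(c,1,m)\ge0$, so $p(y)-y\in P_v$. Hence $D_w^v\subset P_v$ by Lemma \ref{lem:label}.

Conversely, let $\xi=\sum c_j^0\gamma_j$, with $c^0\ge0$ and $d^0=d(c^0,1,m^0)\ge0$. We homogenize as in the usual proof of strict complementarity. Define two more linear functions of $(c,t,m)$,
\[ f=-\la\xi,m\ra-\sum_j\kappa_jc_j\in\R,\qquad g=t\xi-\sum_jc_j\gamma_j\in V .\]
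The matrix $\sgn(j-j')\la\gamma_j,\gamma_{j'}\ra$ is skew-symmetric, so we have identically
\begin{equation}\label{eq:skew}
\sum_jc_jd_j+tf+\la m,g\ra=0 .
\end{equation}
Choose a basis $b_1,\ldots,b_n$ of $V$, and substitute $m=\sum_\nu(m_\nu^+-m_\nu^-)b_\nu$. By \eqref{eq:skew}, the linear map
\[ (c,t,m^+,m^-)\mapsto\big(d,\ f,\ (\la b_\nu,g\ra)_\nu,\ (-\la b_\nu,g\ra)_\nu\big)\]
is given by a skew-symmetric matrix. Proposition \ref{prop:tucker} yields $(c,t,m)$ with
\[ c,d,t,f\ge0,\qquad g=0,\qquad t+f>0,\qquad c_j+d_j>0\ \text{ for all }j .\]
The function $g$ also vanishes at $(c^0,1,m^0)$. Polarizing \eqref{eq:skew} therefore gives
\[ \sum_j(c_jd_j^0+c_j^0d_j)+t\,f(c^0,1,m^0)+f=0 .\]
If $t=0$, this implies $f\le0$, contrary to $t+f>0$. So we may rescale to $t=1$, and then $\xi=\sum c_j\gamma_j$.

By \eqref{eq:skew}, all products $c_jd_j$ vanish. So for each $j$ exactly one of $c_j,d_j$ is non-zero. Put $y_0=m-\xi/2$ and $y_j=y_{j-1}+c_j\gamma_j$. Equation \eqref{eq:dc} shows that $a_{i_j}(y_{j-1})\ne0$ and $c_j=\max(0,-a_{i_j}(y_{j-1}))$. Thus $y_j=p_{i_j}(y_{j-1})$, the point $y_0$ is generic, and $p(y_0)-y_0=\xi$. By Lemma \ref{lem:label}, $\xi\in D_w^v$, where $w$ is the label of $y_0$.
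\end{proof}

\begin{remark}\label{rem:affine}
Let $W=\Lambda\rtimes W_0$ be an affine Weyl group, and let $C_0$, $\ol D_0$ be the chamber and the positive root cone of $W_0$. Let $\lambda\in\Lambda$ be dominant, with translation $t_\lambda$, and let $v$ be the longest element of $W_0t_\lambda W_0$. We claim that
\[ P_v=\ol D_0-\lambda .\]
It is known that $w\le v$ if and only if $w(0)$ lies in the convex hull of $W_0\lambda$ (see \cite{Lu}). Hence $C_w^v\subset C_0$, and $D_w^v\subset\ol D_0-w(0)\subset\ol D_0-\lambda$.

For the other inclusion take $w=s_it_\lambda$ with $s_i\in W_0$. Consider a positive affine root $\la\alpha,\cdot\ra+n$ in the usual normalization, so that $n\ge0$, and let $\sigma$ be its reflection. Then $w\sigma(0)=s_i(\lambda-n\alpha^\vee)$, so $w\sigma\le v$ forces $\alpha$ to be positive. Hence $C_w^v=C_0$, and $D_w^v$ is a half-line in the direction $\alpha_i$. The closed convex set $P_v$ contains these half-lines and the point $D^v_{t_\lambda}=\{-\lambda\}$, which proves the claim.

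For $\lambda=0$ this is Waldspurger's tiling. Any given tile of Meinrenken's tiling occurs once $\lambda$ is sufficiently deep in $C_0$.
\end{remark}

\begin{remark}
In the linear case, the cones $w(C_w^v)$ are the open normal cones at the vertices of the Bruhat interval polytope, the convex hull of $\{u\rho\mid u\le v\}$ for $\rho\in C$. These polytopes and their fans are known objects; see \cite{TW,LM}, and \cite{BG} for infinite $W$. For finite $W$, Lemma \ref{lem:max} is a case of the fact that Bruhat intervals are Coxeter matroids \cite{CDM}. What Theorem \ref{th:bruhat} adds is that the images $(\id-w)(C_w^v)$ again fit together, with neither gaps nor overlaps.
\end{remark}

\end{document}
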